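\documentclass[letterpaper,11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A Short Proof That the Beveridgean Phillips Curve Is Convex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper simplifies the proof of a result of Michaillat and Saez: with a symmetric Cobb-Douglas matching function, their Phillips curve is strictly convex in unemployment and strictly decreasing around full employment. We expand the matching wedge as a geometric series. Inflation then becomes an affine function of unemployment plus a sum of powers of the employment-unemployment ratio, and each power is strictly convex. The slope at full employment follows from Rolle's theorem. The proof needs no lemma and computes no derivative. It also works for every Cobb-Douglas matching function, including the asymmetric one in the authors' calibration. A separate argument covers the CES and urn-ball matching functions.
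\end{abstract}

\section{Introduction}

US inflation appears to react much more to the labor market in booms than in slumps \citep{BE23}. Price rigidity alone does not explain this pattern: in a wide class of price-setting models, the Phillips curve is concave \citep{K24}. \citet{MS26} obtain a convex curve by combining directed search \citep{M97} with quadratic costs of changing prices \citep{R82}. Their proposition~1 states that if the matching function is $\mu\sqrt{UV}$, inflation is strictly convex in the unemployment rate $u$, and strictly decreasing in $u$ near the full-employment rate of unemployment (FERU).

The only earlier proof that we know of is in their appendix~A. It starts with a lemma on the ratio of the matching wedge to the unemployment rate. The ratio is split into partial fractions and differentiated twice, and the derivatives are signed by regrouping a quadratic and a cubic polynomial. The Phillips curve is then differentiated twice in turn.

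We replace these calculations with one identity. Let $x=1/u-1$ be the number of employed workers per jobseeker. With the symmetric matching function, the gap between inflation and its target is a positive multiple of
\begin{equation*}
u-1+bx^2+b^2x^3+b^3x^4+\cdots,
\end{equation*}
where $b>0$ is a constant. Every power of $x$ here is strictly convex in $u$, so the curve is strictly convex. The gap vanishes at the FERU and again at $u=1$, and a strictly convex function must be falling at the first of two zeros. This gives both parts of the result.

Symmetry plays no role in the argument. An asymmetric Cobb-Douglas function changes the coefficients and exponents, but the coefficients stay positive and the exponents stay above 1. We therefore prove the result for all Cobb-Douglas functions at once. \citet{MS26} leave matching functions other than the symmetric one to numerical analysis.

We also let the matching elasticity vary with tightness, a feature whose business-cycle consequences are studied by \citet{BRT22} and \citet{R23}. The Phillips curve remains convex if the elasticity is convex in the duration of unemployment. The proof of the main result does not rely on this extension.

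The model, the Phillips curve, and the convexity result in the symmetric case are due to \citet{MS26}. The matching wedge goes back to \citet{MS15}. Our tools are the geometric series and textbook rules for combining convex functions \citep[section~3.2]{BV04}; what we add is the observation that they suffice.

\section{Beveridgean Phillips curve}

This section defines the curve, following \citet{MS26}. We use their definitions but none of the results in their appendix.

\subsection{Unemployment and matching wedge}

A matching function $m(U,V)$ with constant returns to scale pairs $U$ jobseekers with $V$ vacancies. At tightness $\theta=V/U$, jobs are found at rate $f=m(1,\theta)$ and vacancies are filled at rate $q=f/\theta$. The matching elasticity $\eta\in(0,1)$ is the elasticity of $m$ with respect to $U$. Thus $f$ and $q$ have elasticities $1-\eta$ and $-\eta$ with respect to $\theta$.

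Jobs end at rate $\lambda>0$, and each vacancy occupies $\kappa>0$ recruiters. The unemployment rate and the matching wedge are
\begin{equation}
u=\frac{\lambda}{\lambda+f},\qquad \tau=\frac{\kappa\lambda}{q-\kappa\lambda}.
\label{e:utau}\end{equation}
Tightness is feasible when $q>\kappa\lambda$. Since $u$ is strictly decreasing in $\theta$, we can treat all variables as functions of $u$. The feasible range is $(\bar u,1)$, where $\bar u$ is the unemployment rate at which $q=\kappa\lambda$.

\subsection{Inflation and full employment}

The Phillips curve is
\begin{equation}
\pi(u)=\pi^*+K(1-u)\left[\frac{\eta}{1-\eta}\cdot\frac{\tau}{u}-1\right],
\label{e:pc}\end{equation}
where $\pi^*$ is the inflation target and $K>0$ is a constant.\footnote{In the model, $K=kh/[\varphi\delta(\delta-r)]$. Here $kh>0$ is productive capacity, so output is $(1-u)kh$; $\varphi>0$ is the price-adjustment cost; $\delta>0$ is the discount rate; and $r<\delta$ is the real interest rate.}

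The FERU $u^*$ is defined by the efficiency condition, which sets the bracket in \eqref{e:pc} to zero. Hence $\pi(u^*)=\pi^*$. With a Cobb-Douglas matching function, $\eta$ is constant and $\tau$ falls continuously from $\infty$ to 0 over $(\bar u,1)$, so $u^*$ exists and is unique.

\section{Convexity with a Cobb-Douglas matching function}

\subsection{Main result}

\begin{proposition}\label{p:main}
Let $m(U,V)=\mu U^{\sigma}V^{1-\sigma}$, with $\mu>0$ and $\sigma\in(0,1)$. The Phillips curve \eqref{e:pc} is strictly convex on $(\bar u,1)$. Moreover, there is $u^\circ\in(u^*,1)$ such that the curve is strictly decreasing on $(\bar u,u^\circ)$ and strictly increasing on $(u^\circ,1)$. In particular, it is strictly decreasing around the FERU.
\end{proposition}

Appendix~\ref{a:main} contains the complete proof. When $\sigma=1/2$, we have $fq=\mu^2$, so $q=\kappa\lambda$ corresponds to $f=\mu^2/(\kappa\lambda)$ and $\bar u=\kappa\lambda^2/(\mu^2+\kappa\lambda^2)$. Proposition~\ref{p:main} therefore contains proposition~1 of \citet{MS26}, with the same domain and for all parameter values.

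The series behind the proof has an economic meaning. Keeping one position filled takes $w=\kappa\lambda/q$ recruiters. Keeping those recruiters' positions filled takes $w^2$ more, and so on, which gives $\tau=w+w^2+\cdots$. Each round of recruiting adds one convex term to the Phillips curve.

\subsection{Application to the calibrated model}

\citet{MS26} calibrate $\sigma=0.47$, a value that their proposition does not cover, and check convexity numerically. Proposition~\ref{p:main} proves it. They also find that the calibrated curve changes direction at a very low tightness, about $0.08$. Proposition~\ref{p:main} shows that under any calibration there is exactly one such turning point, and that it lies on the slack side of full employment.

\section{Convexity with other matching functions}

\citet{MS26} allow the matching elasticity to increase with tightness, and they name the CES and urn-ball functions as examples. Both are covered by a condition involving the expected duration of unemployment, $d=1/f$.

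\begin{proposition}\label{p:general}
Let $m$ be smooth, with $\eta$ weakly increasing in tightness, and suppose that some tightness is feasible. If $\eta$ is a convex function of $d$, then the FERU exists, it is unique, and all the conclusions of proposition~\ref{p:main} hold. The conditions on $\eta$ are satisfied by the CES function
\begin{equation*}
m(U,V)=\mu\left[\sigma U^{-\rho}+(1-\sigma)V^{-\rho}\right]^{-1/\rho},\qquad \rho>0,\quad\sigma\in(0,1),
\end{equation*}
and by the urn-ball function $m(U,V)=\mu V(1-e^{-U/V})$.
\end{proposition}

We prove this in appendix~\ref{a:general}. The CES family includes the matching function of \citet{DRW00}; the urn-ball function is reviewed by \citet{PP01}. The convexity of $\eta$ is a sufficient condition, and we do not claim that it is necessary.

\section{Conclusion}

With Cobb-Douglas matching, the Beveridgean Phillips curve is convex because it is an affine function plus a sum of convex powers of $1/u-1$. It slopes down at full employment because it is convex and returns to the inflation target as $u$ approaches 1. Neither property depends on the symmetry of the matching function, and both survive with CES and urn-ball matching.

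\appendix

\section{Proof of proposition~\ref{p:main}}\label{a:main}

Set $x=1/u-1$, $\gamma=\sigma/(1-\sigma)$, and $b=\kappa(\lambda/\mu)^{1+\gamma}$. (In the symmetric case, $\gamma=1$.) By \eqref{e:utau}, $f=\lambda x$. Since $f=\mu\theta^{1-\sigma}$ and $q=\mu\theta^{-\sigma}=\mu(f/\mu)^{-\gamma}$, we get $\kappa\lambda/q=bx^\gamma$. So on $(\bar u,1)$ we have $0<bx^\gamma<1$ and $\tau=bx^\gamma/(1-bx^\gamma)$. As $\eta=\sigma$ and $(1-u)/u=x$, equation \eqref{e:pc} reads
\begin{equation}
\frac{\pi(u)-\pi^*}{K}\;=\;u-1+\frac{\gamma b\,x^{1+\gamma}}{1-bx^{\gamma}}\;=\;u-1+\gamma\sum_{n=1}^{\infty}b^n x^{1+n\gamma}.
\label{e:series}\end{equation}

\paragraph{Convexity.} The function $x=1/u-1$ is positive and strictly convex in $u$. For $p>1$, the map $t\mapsto t^p$ is strictly increasing and convex on $(0,\infty)$. Hence every term of the series in \eqref{e:series} is strictly convex in $u$, and so is $\pi$.

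\paragraph{Slope.} By the middle expression in \eqref{e:series}, $\pi$ is differentiable on $(\bar u,1)$ and extends continuously to $u=1$, where $x=0$ and $\pi(1)=\pi^*=\pi(u^*)$. Rolle's theorem gives $u^\circ\in(u^*,1)$ with $\pi'(u^\circ)=0$. By strict convexity, $\pi'<0$ on $(\bar u,u^\circ)$ and $\pi'>0$ on $(u^\circ,1)$. \qed

\section{Proof of proposition~\ref{p:general}}\label{a:general}

Write $\gamma=\eta/(1-\eta)$, $w=\kappa\lambda/q$, and $g=\gamma\tau$. The bracket in \eqref{e:pc} is then $g/u-1$.

\subsection{Feasible range and FERU}

Because $\eta$ is weakly increasing, $1-\eta$ is bounded away from 0 at low tightness and $\eta$ is bounded away from 0 at high tightness. Hence $f\to0$ as $\theta\to0$, and $q\to0$ as $\theta\to\infty$. The feasible range is therefore an interval $(\bar u,1)$, and $g\to\infty$ as $u\to\bar u$.

As $u\to1$, we have $g\to0$. Indeed, $\gamma$ and $\tau$ are bounded near $\theta=0$. Either $\eta\to0$, so that $\gamma\to0$; or $\eta$ stays away from 0, so that $q\to\infty$ and $\tau\to0$. Since $g/u$ is continuous and strictly decreasing in $u$, it equals 1 at a unique $u^*$.

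\subsection{Convexity and slope}

On the feasible range, let $\mathcal C$ be the class of positive, weakly decreasing, convex functions of $d$. The class is closed under products, since $(AB)''=A''B+2A'B'+AB''$. If $A\in\mathcal C$ and $A<1$, then $A/(1-A)\in\mathcal C$, since $t/(1-t)$ is increasing and convex on $(0,1)$.

By assumption $\eta\in\mathcal C$, so $\gamma\in\mathcal C$. The elasticities of $w$ and $d$ with respect to $\theta$ are $\eta$ and $-(1-\eta)$, so
\begin{equation*}
-w'(d)=\gamma w/d>0.
\end{equation*}
Thus $w$ is decreasing in $d$. The right side is then decreasing too, so $w\in\mathcal C$. It follows that $\tau=w/(1-w)$ and $g=\gamma\tau$ belong to $\mathcal C$.

With $x=1/u-1$, we have $d=1/(\lambda x)$, and \eqref{e:pc} becomes
\begin{equation*}
\frac{\pi(u)-\pi^*}{K}=u-1+H(x),\qquad H(x)=x\,g\!\left(\frac{1}{\lambda x}\right).
\end{equation*}
The function $H$ is a perspective of $g$ \citep[section~3.2.6]{BV04}, and
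\begin{equation*}
H'(x)=g(d)-d\,g'(d)>0,\qquad H''(x)=d^2g''(d)/x\geq0.
\end{equation*}
As $x$ is strictly convex in $u$, so are $H(x)$ and $\pi$. Finally, $H(x)\to0$ as $u\to1$, so $\pi(u)\to\pi^*$. Rolle's theorem then gives $u^\circ$ as in appendix~\ref{a:main}.

\subsection{CES and urn-ball matching functions}

For the CES function, $\eta=\sigma(f/\mu)^\rho=\sigma(\mu d)^{-\rho}$. This is decreasing and convex in $d$, and hence increasing in tightness.

For the urn-ball function, set $z=1/\theta$. Then
\begin{equation*}
\mu d=\frac{z}{1-e^{-z}},\qquad \eta=\frac{z}{e^z-1}=\mu d-z.
\end{equation*}
The elasticity is decreasing in $z$, so it is increasing in tightness. With $s=z/2$, we have $\mu d=s+s\coth s$, whose second derivative in $s$ is $2(s\coth s-1)/\sinh^2 s>0$. Thus $d$ is increasing and convex in $z$, so $z$ is concave in $d$, and $\eta=\mu d-z$ is convex in $d$. \qed

\end{document}
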